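# Thermodynamically consistent structure of hard-hypersphere fluids in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rational Function Approximation (RFA) of Rohrmann and Santos [Phys. Rev. E **76**, 051202 (2007)] makes the pair structure of a hard-hypersphere fluid consistent with a prescribed equation of state. It requires an odd dimension $d$ and an equation of state lying between the two Percus–Yevick routes. Both restrictions are removed here. The method is recast as a hierarchy of closures with $m$ Yukawa terms, equivalent to Padé approximants when $d$ is odd. We prove that, in every dimension and at every packing fraction below unity, the order $m=2$ reproduces any contact value and any positive compressibility, with a positive structure factor and exponentially decaying correlations. The solution is unique once its two ranges are chosen, and all higher orders are parametrized in the same way. The order $m=1$, which is the extended RFA, is solvable if and only if the contact value and the compressibility depart from their Percus–Yevick values in the same direction, or both coincide with them. Its solution is then unique. A convergent expansion in Bessel functions covers even dimensions.

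## I. Introduction

Excluded volume controls the local order of dense liquids and colloids, and the hard-sphere fluid is the model that isolates this effect. Its $d$-dimensional version is a useful testing ground, since a well-founded approximation should survive a change of dimension [1].

The Percus–Yevick (PY) closure of the Ornstein–Zernike (OZ) relation has a closed solution at $d=3$ [2] and reduces to algebraic equations at every odd $d$ [3]. At even $d$ it has been treated numerically and by density expansions [4]. Its virial and compressibility routes to the equation of state (EOS) disagree. Waisman repaired this at $d=3$ by adding a Yukawa tail to the direct correlation function, in the generalized mean spherical approximation (GMSA) [5]. Yuste and Santos reached the same result from a Padé approximant in Laplace space, the Rational Function Approximation (RFA) [6]. Tails with several Yukawa terms are also tractable at $d=3$ [7]. Rohrmann and Santos [8] carried the RFA to all odd dimensions. Later work has dealt with mixtures and other potentials [9,10], while the version available for hard disks is heuristic [11].

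To our knowledge, three gaps remain in the consistent, or *extended*, RFA of Ref. [8]. First, it does not apply to even $d$. Second, its algebraic equations have $2^{(d-1)/2}$ roots, and there is no general proof that one and only one of them is acceptable. Third, it is reported to work only if the prescribed contact value and compressibility exceed their PY values. At $d=3$, the density where this fails has been interpreted as a glass transition [12,13].

The aim of this paper is to close these gaps. We formulate the RFA at any order in any dimension and parametrize all of its solutions. We find exactly when the extended RFA is solvable, and we show that the next order accommodates every EOS with positive compressibility.

Several tools are borrowed. The variational form of the mean spherical approximation is due to Andersen and Chandler [14], and its convexity has been used to discuss uniqueness at a given tail [15]. Rosenfeld [16] pointed out the role of the overlap volume at unit packing fraction. Labeling rational spectra by their zeros, and finding them from a weighted entropy, comes from the theory of covariance extension [17,18]. What we add is a weight that enforces the two thermodynamic constraints, together with an analysis of the nonconvex problem in which the range of the tail is unknown.

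Section II collects the definitions and tools. The hierarchy is formulated and solved in Sec. III, and Sec. IV determines the domain of the extended RFA. Some consequences are worked out in Sec. V and discussed in Sec. VI. The technical proofs are in the Appendices.

## II. Framework

### A. Definitions

The diameter is the unit of length. We call the ball $r\le1$ the *core*, and the part of a function in $r>1$ its *tail*. The Mayer function $f$ equals $-1$ in the core and has no tail. The packing fraction at density $\rho$ is $\eta=v_d\rho$, with $v_d=(\pi/4)^{d/2}/\Gamma(1+d/2)$.

Functions of $\mathbf r$ are real and radial, a hat denotes the Fourier transform, and $C$ stands for positive constants. We write

$$\langle F\rangle\equiv\int\frac{d\mathbf k}{(2\pi)^d}F(k),\qquad \|u\|_{H^p}^2\equiv\langle(1+k^2)^p\,\hat u^2\rangle .\tag{2.1}$$

The total, direct, and indirect correlation functions, $h=g-1$, $c$, and $\gamma=h-c$, and the structure factor $S$ obey the OZ relation

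$$S=1+\rho\hat h=\frac1D,\qquad D\equiv1-\rho\hat c,\qquad \hat\gamma=\rho\hat c\hat h=\rho S\hat c^2 .\tag{2.2}$$

An EOS with compressibility factor $Z(\eta)$ determines a contact value $g_c$ and a susceptibility $\chi$ through

$$Z=1+2^{d-1}\eta g_c,\qquad \chi^{-1}=\frac{d(\eta Z)}{d\eta}.\tag{2.3}$$

The structure is consistent with that EOS if $g(1^+)=g_c$ and $S(0)=\chi$.

We say that $c$ is a *trial function* if it is square integrable, decays exponentially, and has $D(k)>0$ for all $k\ge0$. Since $D\to1$ at large $k$, both $D$ and $S$ are then bounded. Moreover $\hat\gamma$ is integrable, so $\gamma$ is continuous and vanishes at infinity. A trial function is *admissible* if the resulting $g$ vanishes for $r<1$. The sign of $g$ outside the core is examined separately in Sec. V C.

Admissibility requires $\eta<1$. Indeed, if $E(r)$ is the overlap volume of two balls of unit diameter, then

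$$0<\langle\hat ES\rangle=E(0)-\rho\hat E(0)=v_d(1-\eta).\tag{2.4}$$

From now on $d\ge1$ is any integer and $0<\eta<1$.

### B. Yukawa tails

A real monic polynomial $P$ will be called *positive* if $P(z)>0$ for $z\ge0$. Its roots can be written as $-\kappa_j^2$ with $\operatorname{Re}\kappa_j>0$. The square-integrable solutions of

$$P(-\nabla^2)\,c(r)=0,\qquad r>1,\tag{2.5}$$

are the combinations of the Yukawa functions $Y_\kappa(r)=r^{1-d/2}K_{d/2-1}(\kappa r)$ at $\kappa=\kappa_j$, with derivatives in $\kappa$ at multiple roots. They are smooth on $r\ge1$ and decay exponentially together with their gradients.

For real $\kappa>0$, let $\tau_\kappa$ be the tail of $Y_\kappa$, normalized to unit integral. It is positive and decreasing on $r>1$, and its height at contact is

$$\beta(\kappa)\equiv\tau_\kappa(1^+)=\frac{\kappa K_{d/2-1}(\kappa)}{2^d d\,v_d\,K_{d/2}(\kappa)} .\tag{2.6}$$

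Hence $\|\tau_\kappa\|_2^2\le\beta(\kappa)$, with $\beta\to0$ as $\kappa\to0$ and $\beta\to\infty$ as $\kappa\to\infty$. The probability density proportional to $Y_\kappa$ on the whole space has transform $\kappa^2/(k^2+\kappa^2)$, and by scaling its mass in the core vanishes with $\kappa$. Therefore

$$\sup_k\left|\hat\tau_\kappa(k)-\frac{\kappa^2}{k^2+\kappa^2}\right|\to0\qquad(\kappa\to0).\tag{2.7}$$

### C. Functions supported in the core

For $p=0,1$, let $\mathcal E_p$ be the Hilbert space of radial distributions in $H^{-p}$ supported in the core. Let $\zeta\ge0$ be a smooth cutoff, equal to $1$ near the core and to $0$ for $r\ge2$. We need four facts.

(i) By the Paley–Wiener–Schwartz theorem, a radial distribution is supported in the core if and only if its transform is an even entire function of $k$ bounded by $C(1+|k|)^Ne^{|\operatorname{Im}k|}$ for some $N$. If the transform is $O(k^{2q})$ at the origin, division by $k^{2q}$ preserves this property.

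(ii) $\hat E(k)$ is the value of $E$ on the test function $\zeta e^{-i\mathbf k\cdot\mathbf r}$. Thus weak convergence in $\mathcal E_p$ implies pointwise convergence of the transforms, and $|\hat E(k)|\le C(1+k)^p\|E\|_{H^{-p}}$. In particular, for some $\epsilon>0$ the wavenumbers $k<\epsilon$ carry at most half of the squared norm of any $E\in\mathcal E_p$.

(iii) A function $v\in H^p$ vanishes in the core if and only if $\langle\hat E\hat v\rangle=0$ for all $E\in\mathcal E_p$. Smooth $E$ give the "if" part. Conversely, $v$ is the limit in $H^p$ of $v(r/t)$ as $t\downarrow1$, and these functions vanish in a neighborhood of the core.

(iv) If $E$ is continuous and supported in the core, and $\hat E\ge0$, then

$$\hat E(0)\le v_dE(0).\tag{2.8}$$

This is Siegel's solution of the Turán problem for the ball [19].

## III. Rational Function Approximation

### A. Approximation of arbitrary order

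By a *solution of order $m$* we mean an admissible $c$ that satisfies Eq. (2.5) with a positive polynomial of degree $m$. Each order contains the lower ones. Order $0$ is the PY theory, and order $1$ is the GMSA.

To connect this with Ref. [8], let $d=2n+3$ be odd and let $\theta_n$ be the reverse Bessel polynomial, with $\theta_{-1}(t)=1/t$. That work defines $\Psi(s)$ by

$$G(s)\equiv\int_0^\infty dr\,rg(r)\theta_n(sr)e^{-sr}=\frac{s^{d-2}}{\Psi(s)e^s-\lambda\eta},\qquad\lambda=(-1)^{n+1}2^{d-1}d!!.\tag{3.1}$$

Appendix C proves that, among hard-core structures with $S>0$ and exponentially decaying $h$, the solutions of order $m$ are exactly those with

$$\Psi(s)=\frac{B(s)}{A(s)},\qquad\deg B=d+m,\quad\deg A\le n+1+m.\tag{3.2}$$

The standard and extended RFA of Ref. [8] are the cases $m=0$ and $m=1$. Unlike Eq. (3.2), our definition also makes sense for even $d$.

The input consists of *data of type $(p,q)$*, with $p\in\{0,1\}$ and $q\ge0$. These are the contact value $g(1^+)=g_c$ if $p=1$, and the first $q$ coefficients of

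$$S(k)=\chi+\chi_1k^2+\dots+\chi_{q-1}k^{2q-2}+O(k^{2q}).\tag{3.3}$$

They are arbitrary real numbers, except that $\chi>0$. We denote the PY contact value and susceptibility by $g_c^{\rm PY}$ and $\chi^{\rm PY}$. Our main results hold for every $d\ge1$ and $0<\eta<1$.

**(I)** *Let $q\ge1$ and let $P$ be any positive polynomial of degree $p+q$. For any data of type $(p,q)$ there is exactly one solution with polynomial $P$. In particular, every pair $(g_c,\chi)$ is reproduced at order $2$.*

**(II)** *If $P$ is left free, at most one solution of order $m$ has given data with $p+q=2m$.*

**(III)** *A solution of order $1$ with data $(g_c,\chi)$ exists if and only if*

$$\big(g_c-g_c^{\rm PY}\big)\big(\chi-\chi^{\rm PY}\big)>0\quad\text{or}\quad(g_c,\chi)=\big(g_c^{\rm PY},\chi^{\rm PY}\big).\tag{3.4}$$

Statement (I) describes all solutions of order $m\ge1$: they are obtained by choosing $P$ and $m$ data.

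### B. Uniqueness

Appendix A shows that, for a solution of any order, $h$ decays exponentially and

$$c-g(1^+)f\in H^1,\qquad h-g(1^+)f\in H^1.\tag{3.5}$$

This leads to a comparison principle. *Two solutions with the same data of type $(p,q)$ coincide if their difference satisfies Eq. (2.5) for a positive polynomial $\Pi$ of degree at most $p+q$.*

To prove it, put $u=c_1-c_2$ and $v=h_1-h_2$. Both belong to $H^p$, since for $p=1$ the jumps cancel by Eq. (3.5). The function $v$ vanishes in the core, and Eqs. (2.2) and (3.3) give $\hat v=S_1S_2\hat u$ and $\hat u=O(k^{2q})$.

The distribution $\Pi(-\nabla^2)u$ is supported in the core. By (i), so is the one with transform $\hat E=\Pi(k^2)\hat u/k^{2q}$. Since $|\hat E|\le Ck^{2p}|\hat u|$ for $k\ge1$, we have $E\in\mathcal E_p$. Then (iii) yields

$$0=\langle\hat E\hat v\rangle=\Big\langle\frac{\Pi(k^2)}{k^{2q}}\,S_1S_2\,\hat u^2\Big\rangle,\tag{3.6}$$

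and so $u=0$.

The choice $\Pi=P$ gives the uniqueness in (I). The choice $\Pi=P_1P_2$, where $P_1$ and $P_2$ are the polynomials of the two solutions, proves (II).

### C. Existence

Let $P$ be positive of degree $p+q$. If $p=0$, set $g_c=0$ in the formulas of this subsection. Take a trial function $c_0$ with $c_0-g_cf\in H^p$, and mark its associated functions with the subscript $0$. We look for a solution in the form

$$D=D_0+\frac{\hat E}{W},\qquad W(k)\equiv\frac{P(k^2)}{k^{2q}},\qquad E\in\mathcal E_p .\tag{3.7}$$

The correction $c-c_0$ belongs to $H^p$ and satisfies Eq. (2.5), and its transform is $O(k^{2q})$. It therefore preserves the coefficients (3.3) and, if $p=1$, the jump at contact.

The core condition is imposed by minimizing the strictly convex functional

$$\Phi(E)=\Big\langle W\varphi\Big(\frac{S_0\hat E}{W}\Big)\Big\rangle+\rho\big\langle\hat E\,(\hat h_*-\hat h_0)\big\rangle .\tag{3.8}$$

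Here $\varphi(x)=x-\ln(1+x)$, with $\varphi=+\infty$ for $x\le-1$. The function $h_*=g_cf+(g_c-1)\zeta$ equals $-1$ in the core. The following is proven in Appendix B. *If $q\ge1$, or if $p=q=0$ and $c_0=0$, then $\Phi$ attains its minimum on $\mathcal E_p$, and at the minimizer Eq. (3.7) defines an admissible function.* The second case is the classical variational principle [14,15]. It supplies the PY solution that we use as a reference.

To finish the proof of (I) we need a trial function with no tail that carries the data. The function $\hat b(k)=\int_{1/8}^{1/4}dt\,\hat\zeta^2(tk)$ is strictly positive, and $b$ is smooth and supported in the core. Take

$$D_0(k)=1-\rho g_c\hat f(k)+\big[R(k^2)+\Lambda k^{2q}\big]\hat b(k),\tag{3.9}$$

where the polynomial $R$, of degree less than $q$, is fixed by Eq. (3.3). At $\Lambda=0$ this expression is positive for small $k$, because $\chi>0$, and for large $k$. It is therefore positive everywhere once $\Lambda$ is large.

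The minimizer now gives a solution with polynomial $P$ and coefficients (3.3). If $p=1$, then $c-g_cf\in H^1$. Since $f\notin H^1$, Eq. (3.5) forces $g(1^+)=g_c$. This proves (I).

### D. Evaluation in even dimensions

For odd $d$ the solution has the closed form (3.1)–(3.2). For any $d$ it can be obtained by restricting $E$ to polynomials of degree at most $L$ in $r^2$ on the core. In Fourier space this reads

$$D_L(k)=D_0(k)+\frac{k^{2q}}{P(k^2)}\sum_{j=0}^Le_j\,\frac{J_{d/2+2j}(k)}{k^{d/2}},\tag{3.10}$$

and the $L+1$ numbers $e_j$ minimize the convex function $\Phi$.

This scheme converges at every $\eta<1$. Let $E$ be the exact minimizer and $S$ its structure factor. Since the first variation vanishes at $E$,

$$\Phi(E+E')-\Phi(E)=\big\langle W\varphi(S\hat E'/W)\big\rangle .\tag{3.11}$$

With the norm and the bounds of Appendix B, the right side is at least $C^{-1}\|E'\|^2/(1+\|E'\|)$. For small $E'$ it is at most $C\|E'\|^2$. Polynomials are dense in $\mathcal E_0$, and shrinking followed by smoothing shows that $\mathcal E_0$ is dense in $\mathcal E_1$. Hence the minimizers $E_L$ tend to $E$, and for large $L$ their error is within a constant factor of the best approximation of degree $L$. In particular, $1/D_L\to S$ uniformly in $k$.

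## IV. Domain of the extended approximation

We now prove (III), at a fixed density. By (I) with $(p,q)=(0,1)$, each pair $\kappa,\chi>0$ determines one solution with $P=z+\kappa^2$ and $S(0)=\chi$. Every solution of order $1$ arises in this way. Its tail is $\mu\tau_\kappa$ for some number $\mu(\kappa,\chi)$, and its contact value is

$$\tilde g(\kappa,\chi)=1+\gamma(1)+\mu\beta(\kappa).\tag{4.1}$$

By uniqueness, $\mu=0$ exactly when $\chi=\chi^{\rm PY}$, and the solution is then the PY one. The task is to find the range of $\tilde g(\cdot,\chi)$ for $\chi\ne\chi^{\rm PY}$.

### A. Continuity and monotonicity

Appendix D proves a stability property. *Let $\bar c$ and $c_j$ be admissible. Let $c_j^0$ be trial functions tending to $\bar c$ in $L^2$, with $D_j^0$ and $1/D_j^0$ uniformly bounded. Suppose that each $c_j-c_j^0$ either has no tail, or has zero integral and a tail proportional to $\tau_{\kappa_j}$, with $\kappa_j$ bounded. Then*

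$$\|c_j-\bar c\|_2+\sup|D_j-D_j^0|+\sup|\gamma_j-\bar\gamma|\to0 .\tag{4.2}$$

Apply this to the solutions at $(\kappa_j,\chi_j)\to(\bar\kappa,\bar\chi)$. Take $c_j^0$ equal to $\bar c$ in the core, with the multiple of $\tau_{\kappa_j}$ outside that makes $D_j^0(0)=1/\chi_j$. Then $c_j^0\to\bar c$ in $L^1$ and $L^2$, so the hypotheses hold for large $j$. Since

$$\mu=\frac{1-\chi^{-1}}{\rho}-\int_{r<1}d\mathbf r\,c(r),\tag{4.3}$$

Eq. (4.2) shows that $\mu$ and $\tilde g$ are continuous.

At fixed $\kappa$, the function $\tilde g$ is injective in $\chi$, by the comparison principle with data of type $(1,0)$. At fixed $\chi\ne\chi^{\rm PY}$ it is injective in $\kappa$, by (II) and because a nonzero tail determines $\kappa$. It is therefore strictly monotonic in each variable.

### B. Long-range limit

For later use we allow an additional short-range tail

$$t=T\,\tau_{\kappa'}/\beta(\kappa'),\qquad\kappa'\to\infty,\tag{4.4}$$

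of bounded height $T$. It tends to zero in $L^1$ and $L^2$. Consider admissible functions with $S(0)=\chi$ and tails $t+\mu\tau_\kappa$, along any sequence with $\kappa\to0$.

Choose $c^0=c^{\rm PY}+t+\mu^0\tau_\kappa$, with $\mu^0$ fixed by $D^0(0)=1/\chi$. The number $\mu^0$ stays bounded, so $c^0\to c^{\rm PY}$ in $L^2$. Equation (2.7) and the continuity of $D^{\rm PY}$ give, uniformly in $k$,

$$D^0(k)=\frac{k^2D^{\rm PY}(k)+\kappa^2/\chi}{k^2+\kappa^2}+o(1).\tag{4.5}$$

This is bounded above and away from zero, so Eq. (4.2) applies. Equation (4.3) holds up to the vanishing integral of $t$, and $\sup\tau_\kappa=\beta(\kappa)\to0$. Consequently

$$\rho\mu\to\frac1{\chi^{\rm PY}}-\frac1\chi,\qquad\sup_{r>1}\big|g-g^{\rm PY}-t\big|\to0 .\tag{4.6}$$

Taking $t=0$, we get $\tilde g(\kappa,\chi)\to g_c^{\rm PY}$ as $\kappa\to0$. Moreover, $\mu$ is continuous and does not vanish for $\chi\ne\chi^{\rm PY}$, so it has the sign of $\chi-\chi^{\rm PY}$ for all $\kappa$.

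### C. Short-range limit

Write $T(\kappa,\chi)=\mu\beta(\kappa)$. Suppose that $\kappa_j\to\infty$ while $T_j=T(\kappa_j,\chi_j)$ stays bounded. The tails then tend to zero in $L^1$ and $L^2$. Equation (4.2), with $c_j^0=c^{\rm PY}+\mu_j\tau_{\kappa_j}$, gives

$$\chi_j\to\chi^{\rm PY},\qquad\tilde g(\kappa_j,\chi_j)=g_c^{\rm PY}+T_j+o(1).\tag{4.7}$$

Now fix $\chi>\chi^{\rm PY}$ and $M>0$. The height $T(\kappa,\chi)$ is positive, and by Eq. (4.7) it must diverge as $\kappa\to\infty$. Since $T(\kappa,\chi^{\rm PY})=0$, for large $\kappa$ there is a value $\chi'\in(\chi^{\rm PY},\chi)$ with $T(\kappa,\chi')=M$. At that point $\tilde g=g_c^{\rm PY}+M+o(1)$, whereas $\tilde g(\kappa,\chi^{\rm PY})=g_c^{\rm PY}$. Monotonicity in $\chi$ then yields

$$\tilde g(\kappa,\chi)>g_c^{\rm PY}+M+o(1).\tag{4.8}$$

As $M$ is arbitrary, $\tilde g\to+\infty$. Reversing the signs gives $\tilde g\to-\infty$ for $\chi<\chi^{\rm PY}$.

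Thus $\kappa\mapsto\tilde g(\kappa,\chi)$ is a bijection from $(0,\infty)$ onto $(g_c^{\rm PY},\infty)$ if $\chi>\chi^{\rm PY}$, and onto $(-\infty,g_c^{\rm PY})$ if $\chi<\chi^{\rm PY}$. This proves (III). It also shows that $\kappa$ can be located by bisection.

## V. Results

### A. Roots of the extended RFA in odd dimensions

By (II), (III), and Appendix C, the $2^{(d-1)/2}$ roots of the equations of Ref. [8] yield exactly one structure with $S>0$ and exponentially decaying $h$ when Eq. (3.4) holds. Otherwise they yield none. In the normalization of that work, the leading coefficient of $A(s)$ is

$$a_{n+2}=g_c\sqrt\chi/\kappa .\tag{5.1}$$

Reference [8] states that $a_{n+2}>0$ requires $g_c>g_c^{\rm PY}$ and $\chi>\chi^{\rm PY}$. We see that these inequalities are sufficient but not necessary. The region $0<g_c<g_c^{\rm PY}$, $\chi<\chi^{\rm PY}$ also has solutions with $a_{n+2}>0$, and their Yukawa tail is negative.

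### B. Low densities

Consider an EOS, analytic at $\rho=0$, with the exact second and third virial coefficients. Suppose that its fourth coefficient $B_4$ differs from the PY virial and compressibility values, $B_4^v$ and $B_4^c$. To leading order,

$$g_c-g_c^{\rm PY}\simeq\frac{B_4-B_4^v}{2^{d-1}v_d}\rho^2,\qquad\frac1{\chi^{\rm PY}}-\frac1\chi\simeq4(B_4^c-B_4)\rho^3 .\tag{5.2}$$

By (III), order $1$ is solvable at low density exactly when $B_4$ lies between $B_4^v$ and $B_4^c$.

The limiting range can then be found in any dimension. Admissibility means $c=\mu\tau_\kappa+(1+\gamma)f$. On bounded subsets of $L^1\cap L^2$, the map $c\mapsto\gamma$ has size and Lipschitz constant $O(\rho)$ in the supremum norm. For fixed $\kappa$ and $|\mu|\le1$, the contraction principle therefore gives a solution, continuous in $\mu$, with $\gamma-\gamma^{\rm PY}=O(\rho\mu)$. Hence

$$\tilde g-g_c^{\rm PY}=\mu[\beta(\kappa)+O(\rho)],\qquad\frac1{\chi^{\rm PY}}-\frac1\chi=\rho\mu[1+O(\rho)].\tag{5.3}$$

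The prescribed $\chi$ is matched by some $\mu=O(\rho^2)$. By Sec. IV, the ratio of the two left sides increases with $\kappa$. Thus $\beta$ is nondecreasing and, being analytic and nonconstant, strictly increasing. Comparison with Eq. (5.2) shows that $\kappa$ tends to the unique root of

$$\frac{\kappa_0K_{d/2-1}(\kappa_0)}{K_{d/2}(\kappa_0)}=\frac d2\,\frac{B_4-B_4^v}{B_4^c-B_4}.\tag{5.4}$$

For $d=3$ and the Carnahan–Starling EOS, $B_4^v:B_4:B_4^c=16:18:19$. This gives $\kappa_0=(3+\sqrt{21})/2$, in agreement with the closed solution for hard spheres [6,13].

The restriction (3.4) affects equations of state in actual use. At $d=5$, the EOS of Song, Mason, and Stratt [20], which is employed in Ref. [8], has $g_c=(1+\tfrac{13}8\eta)/(1-\eta)^5$. Hence $B_4=370v_5^3$. Expanding the closed PY solution [3,8] gives

$$g_c^{\rm PY}=1+\tfrac{53}8\eta+\tfrac{49}4\eta^2+\cdots,\qquad 1/\chi^{\rm PY}=1+32\eta+318\eta^2+1459\eta^3+\cdots,\tag{5.5}$$

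so that $B_4^v=196v_5^3$ and $B_4^c=364.75v_5^3$. With this EOS the extended RFA therefore has no admissible solution at small enough density. Order $2$ has one for every $0<\eta<1$.

### C. Sign of the radial distribution function

A positive structure factor does not imply $g\ge0$. However, *if $g^{\rm PY}$ is positive at contact and beyond, then any $g_c>0$ and $\chi>0$ are reproduced by a solution of order $2$ that is also positive there.*

To see this, take $\kappa$ small, $\kappa'$ large, and $M>|g_c-g_c^{\rm PY}|$. For $|T|\le M$, apply Sec. III C with $P=z+\kappa^2$, $(p,q)=(0,1)$, and the trial function $c^0$ of Sec. IV B. This gives a solution of order $2$ with susceptibility $\chi$ and tail $t+\mu\tau_\kappa$.

Its contact value is continuous in $T$. This follows from Eq. (4.2), using as trial function the solution at $\bar T$ plus $(T-\bar T)(\tau_{\kappa'}-\tau_\kappa)/\beta(\kappa')$. By Eq. (4.6), the contact value is $g_c^{\rm PY}+T+o(1)$, uniformly in $|T|\le M$. Some $T$ therefore gives exactly $g_c$, and for that value

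$$g(r)=g^{\rm PY}(r)+\big(g_c-g_c^{\rm PY}\big)\frac{Y_{\kappa'}(r)}{Y_{\kappa'}(1)}+o(1)\tag{5.6}$$

uniformly on $r>1$, as $\kappa\to0$ and $\kappa'\to\infty$. The ratio lies in $[0,1]$ and tends to zero uniformly away from contact. In a thin layer at contact, $g$ is thus at least $\min(g_c,g_c^{\rm PY})$ up to an arbitrarily small error. Outside that layer it approaches $g^{\rm PY}$, whose infimum is positive. This proves the assertion.

## VI. Concluding remarks

The RFA needs neither an odd dimension nor an EOS bracketed by the PY routes. Oddness provides the rational form of $\Psi(s)$, but existence and uniqueness hold in every dimension and on the largest possible interval, $0<\eta<1$. The limitation on the EOS belongs to order $1$, where it is exactly Eq. (3.4), and it disappears at order $2$.

In particular, the breakdown associated with a glass transition in Refs. [12,13] is a consequence of truncating the hierarchy at order $1$. Solutions of order $2$ with the same EOS exist on both sides of that density. This says nothing about whether the actual fluid forms a glass.

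Some limitations should be kept in mind. In even dimensions we obtain a convergent expansion rather than a closed expression. The two ranges at order $2$ are not fixed by the EOS, and we have not compared different choices with simulations. Where order $1$ is solvable, taking its $\kappa$ as one of the two ranges reproduces it, so its known accuracy is retained. The ranges could instead be fitted to $\chi_1$ and $\chi_2$. By (II) that fit gives at most one structure, but its domain of solvability remains open, as does the extension to mixtures.

## Appendix A: Regularity of the solutions

A solution of any order can be written as $c=(1+\gamma)f+t$, with $t$ a Yukawa tail. It is therefore bounded and decays exponentially. Its transform $\hat c(\mathbf k+i\mathbf a)$ is analytic for small $|\mathbf a|$, has bounded $L^2$ norms in $\mathbf k$, and tends uniformly to $\hat c(k)$ as $\mathbf a\to0$.

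Since $\inf D>0$, the function $\hat h=\hat c/D$ is analytic with bounded $L^2$ norms in a narrower tube. By the Paley–Wiener theorem for tubes, $e^{\delta r}h\in L^2$ for some $\delta>0$. The Schwarz inequality applied to $\gamma=\rho\,c*h$ then shows that $\gamma$, and hence $h$, decays exponentially.

Let $\Delta u=u(\cdot+\mathbf y)-u$. Because $\gamma$ is bounded and $f$ and $t$ have bounded variation,

$$\|\Delta c\|_1\le\|\Delta\gamma\|_1+C|\mathbf y|.\tag{A1}$$

Split $h=h_1+h_2$, with $h_1$ smooth and compactly supported and $\rho\|h_2\|_1\le\frac12$. From $\Delta\gamma=\rho\,c*\Delta h_1+\rho\,h_2*\Delta c$ we obtain

$$\|\Delta\gamma\|_1\le C|\mathbf y|+\tfrac12\|\Delta c\|_1 .\tag{A2}$$

Thus $\|\Delta c\|_1\le C|\mathbf y|$, and the choice $\mathbf y=\pi\mathbf k/k^2$ shows that $k\hat c$ is bounded. It follows that $k\hat\gamma=\rho S(k\hat c)\hat c$ is square integrable, so $\gamma\in H^1$.

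The function $c$ is therefore of class $H^1$ on each side of $r=1$. Its jump there is $t(1^+)+1+\gamma(1)=g(1^+)$, while that of $f$ is $1$. This proves Eq. (3.5).

## Appendix B: Minimization of $\Phi$

We have $W\ge C^{-1}(1+k^2)^p$ for all $k>0$, and $W\le C(1+k^2)^p$ for $k\ge\epsilon$. By (ii), $\|E\|^2\equiv\langle\hat E^2/W\rangle$ defines an equivalent norm on $\mathcal E_p$. We shall use the bounds

$$\sup_k\frac{|\hat E|}{W}\le C\|E\|,\qquad\varphi(x)\ge\frac{x^2}{2(1+|x|)} .\tag{B1}$$

Write Eq. (3.8) as $\Phi=\mathcal N+\ell$, with $\mathcal N\ge0$ convex, $\mathcal N(0)=0$, and $\ell$ linear.

The functional $\ell$ is bounded because $h_*-h_0\in H^p$. For $p=1$ this amounts to $\gamma_0\in H^1$, which follows from

$$k\hat\gamma_0=\rho S_0\hat c_0\big[g_ck\hat f+k(\hat c_0-g_c\hat f)\big],\tag{B2}$$

since $k\hat f$ is bounded and $\hat c_0$ is bounded and square integrable. By (ii) and Fatou's lemma, $\mathcal N$ is weakly lower semicontinuous. A minimizer therefore exists if the set $\{\Phi\le0\}$ is bounded.

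*Boundedness.* Suppose that $\Phi(t_je_j)\le0$, with $\|e_j\|=1$ and $t_j\to\infty$. Along a subsequence, $e_j$ converges weakly to some $e$. Finiteness of $\mathcal N$ requires $t_jS_0\hat e_j/W\ge-1$, so $\hat e\ge0$. Fatou's lemma applied to

$$\mathcal N(t_je_j)/t_j\le-\ell(e_j)\tag{B3}$$

gives $\langle S_0\hat e\rangle\le-\ell(e)$. Hence $\hat e$ is integrable and $e$ is continuous. Using Eq. (2.8),

$$0\ge\langle S_0\hat e\rangle+\ell(e)=e(0)-\rho\hat e(0)\ge(1-\eta)\,e(0).\tag{B4}$$

Since $e(0)=\langle\hat e\rangle$, this forces $e=0$. Convexity and Eq. (B3) now give $\mathcal N(e_j)\le-\ell(e_j)\to0$. But Eq. (B1) bounds $\mathcal N(e_j)$ below by a positive constant, a contradiction.

*Positivity of $D$.* Let $E$ be the minimizer and put $x=S_0\hat E/W$, so that $D=D_0(1+x)\ge0$. Minimality gives $\mathcal N(E)-\mathcal N((1-t)E)\le-t\,\ell(E)$ for $0<t<1$, and the integrand on the left is nonnegative. Dividing by $t$ and applying Fatou's lemma as $t\to0$,

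$$0\le\Big\langle\frac{Wx^2}{1+x}\Big\rangle\le-\ell(E)<\infty .\tag{B5}$$

A zero of the smooth nonnegative function $D$ at some $k_0>0$ would be at least double and would make this integral diverge. Hence $D>0$ for $k>0$.

If $q\ge1$, then $D(0)=D_0(0)>0$. If $p=q=0$ and $c_0=0$, then $-\ell(E)=\rho\hat E(0)$, so Eq. (B5) gives $D(0)=1+\hat E(0)\ge1$. In both cases $c-c_0$ is square integrable with a Yukawa tail, and $c$ is a trial function.

*Core condition.* Now $1+x$ is bounded away from zero. By Eq. (B1), $\Phi$ is finite and differentiable near $E$. Its first variation in the direction $E'$ is

$$\big\langle\hat E'(S_0-S)\big\rangle+\ell(E')=\rho\big\langle\hat E'(\hat h_*-\hat h)\big\rangle .\tag{B6}$$

It vanishes for all $E'\in\mathcal E_p$. By (iii), $h=h_*=-1$ in the core, so $c$ is admissible.

## Appendix C: Padé form in odd dimensions

Put $X(s)=\lambda\eta\,G(s)/s^{d-2}$. The Fourier formula of Ref. [8] becomes

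$$S(k)=1+X(ik)+X(-ik).\tag{C1}$$

Suppose that $g$ vanishes in the core and $h$ decays exponentially. Then

$$G(s)=\frac{\theta_{n+1}(s)e^{-s}}{s^2}+\int_1^\infty dr\,rh(r)\theta_n(sr)e^{-sr}.\tag{C2}$$

Thus $X$ is analytic in $\operatorname{Re}s\ge0$, except for a pole of order $d$ at the origin. For large $s$ in that half plane $e^sX=O(|s|^{-n-1})$, and along the real axis $e^sX=o(s^{-n-1})$.

Take a solution of order $m$. As a function of the scalar $k$, $D$ is positive and differs from $1$ by the transform of an integrable function on the line. It therefore has a Wiener–Hopf factorization $D=Q(ik)Q(-ik)$ [21]. Here $Q$ and $1/Q$ are analytic in the right half plane, continuous up to its boundary, real on the real axis, and tend to $1$ at infinity.

Let $F(s)=Q(s)\prod_j(s+\kappa_j)$. On the imaginary axis $F(s)F(-s)=PD$, which is entire by (i). This identity continues $F$ to an entire function, bounded in the left half plane by a polynomial times $e^{|\operatorname{Re}s|}$. Equation (C1) can be rearranged as

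$$s^dF(s)[1+X(s)]=s^d\Big[\frac{P(-s^2)}{F(-s)}-F(s)X(-s)\Big].\tag{C3}$$

The left side is analytic and polynomially bounded in the right half plane, and the right side is so in the left half plane. Both are continuous on the axis. By the theorems of Morera and Liouville they equal a polynomial $\mathcal B(s)$. Letting $s\to+\infty$ shows that it is monic of degree $d+m$.

Next consider the entire function

$$\mathcal A(s)\equiv e^s\big[\mathcal B(s)-s^dF(s)\big]=s^de^sF(s)X(s).\tag{C4}$$

The first form is polynomially bounded in the left half plane, and the second in the right. So $\mathcal A$ is a polynomial, of degree less than $d+m-n-1=n+2+m$. Finally $X=\mathcal A/(\mathcal Be^s-\mathcal A)$, which is Eq. (3.2) with $\Psi=\lambda\eta\,\mathcal B/\mathcal A$.

The normalization of Ref. [8] is $B=\mathcal B/F(0)$, where $F(0)=\sqrt{P(0)/\chi}$. The ratio of the top coefficients of $A$ and $B$ is $g(1^+)$ [8], and Eq. (5.1) follows.

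Conversely, assume Eq. (3.2), with $S>0$ and $h$ as above. After canceling common factors, write $X=\mathcal A/\mathcal D$ with $\mathcal D=\mathcal Be^s-\mathcal A$. The functions $\mathcal A$ and $\mathcal D$ have no common zeros. Hence $\mathcal D/s^d$ is entire and does not vanish on the imaginary axis. By Eq. (C1),

$$S(k)\,\frac{\mathcal D(ik)\mathcal D(-ik)}{k^{2d}}=\frac{\mathcal B(ik)\mathcal B(-ik)-\mathcal A(ik)\mathcal A(-ik)}{k^{2d}} .\tag{C5}$$

The left side is finite and positive for all real $k$. The right side is therefore a positive multiple of a positive polynomial $P(k^2)$ of degree at most $m$. Equation (C5) also shows that $P/S$ satisfies (i), which is Eq. (2.5).

## Appendix D: Proof of the stability property

Set $W_j=1$ if $c_j-c_j^0$ has no tail, and $W_j=1+\kappa_j^2/k^2$ otherwise. By (i), $\hat E_j=W_j(D_j-D_j^0)$ defines an element of $\mathcal E_0$. Since $h_j-\bar h$ vanishes in the core, $\langle\hat E_j(S_j-\bar S)\rangle=0$. Therefore

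$$\Big\langle\frac{S_jS_j^0\hat E_j^2}{W_j}\Big\rangle=\big\langle\hat E_j(S_j^0-S_j)\big\rangle=\big\langle\hat E_j(S_j^0-\bar S)\big\rangle\le C\|E_j\|_2\,\|c_j^0-\bar c\|_2 .\tag{D1}$$

By (ii), $\sup|D_j-D_j^0|\le C\|E_j\|_2$. Also by (ii), and because $\kappa_j$ is bounded, $\langle\hat E_j^2/W_j\rangle\ge C^{-1}\|E_j\|_2^2$. The left side of Eq. (D1) is thus at least $C^{-1}\|E_j\|_2^2/(1+\|E_j\|_2)$, and so $\|E_j\|_2\to0$.

This gives the first two limits in Eq. (4.2), and it shows that $S_j$ is uniformly bounded for large $j$. Then $\hat h_j-\hat{\bar h}=S_j\bar S(\hat c_j-\hat{\bar c})$ tends to zero in $L^2$. Hence $\hat\gamma_j=\rho\hat c_j\hat h_j$ converges in $L^1$, which gives the third limit.

## References

[1] A. Santos, S. B. Yuste, and M. López de Haro, J. Chem. Phys. **153**, 120901 (2020); arXiv:2008.01602.

[2] M. S. Wertheim, Phys. Rev. Lett. **10**, 321 (1963); E. Thiele, J. Chem. Phys. **39**, 474 (1963).

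[3] B. C. Freasier and D. J. Isbister, Mol. Phys. **42**, 927 (1981); E. Leutheusser, Physica A **127**, 667 (1984).

[4] M. Adda-Bedia, E. Katzav, and D. Vella, J. Chem. Phys. **129**, 144506 (2008); arXiv:0807.4465.

[5] E. Waisman, Mol. Phys. **25**, 45 (1973).

[6] S. B. Yuste and A. Santos, Phys. Rev. A **43**, 5418 (1991).

[7] J. S. Høye and L. Blum, J. Stat. Phys. **16**, 399 (1977).

[8] R. D. Rohrmann and A. Santos, Phys. Rev. E **76**, 051202 (2007); arXiv:0708.2677.

[9] R. D. Rohrmann and A. Santos, Phys. Rev. E **83**, 011201 (2011); **84**, 041203 (2011).

[10] A. Santos, S. B. Yuste, A. M. Montero, and M. López de Haro, arXiv:2609.34914.

[11] S. B. Yuste and A. Santos, J. Chem. Phys. **99**, 2020 (1993).

[12] S. B. Yuste, M. López de Haro, and A. Santos, Phys. Rev. E **53**, 4820 (1996).

[13] M. López de Haro, S. B. Yuste, and A. Santos, in *Theory and Simulation of Hard-Sphere Fluids and Related Systems*, edited by A. Mulero (Springer, Berlin, 2008); arXiv:0704.0157.

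[14] H. C. Andersen and D. Chandler, J. Chem. Phys. **57**, 1918 (1972).

[15] G. Pastore, Mol. Phys. **63**, 731 (1988); R. Fantoni and G. Pastore, arXiv:cond-mat/0304449.

[16] Y. Rosenfeld, Phys. Rev. A **32**, 1834 (1985).

[17] T. T. Georgiou, IEEE Trans. Acoust. Speech Signal Process. **35**, 438 (1987); C. I. Byrnes, A. Lindquist, S. V. Gusev, and A. S. Matveev, IEEE Trans. Autom. Control **40**, 1841 (1995); C. I. Byrnes, S. V. Gusev, and A. Lindquist, SIAM J. Control Optim. **37**, 211 (1998).

[18] A. Ringh, J. Karlsson, and A. Lindquist, arXiv:1507.01430.

[19] C. L. Siegel, Acta Math. **65**, 307 (1935); D. V. Gorbachev, Math. Notes **69**, 313 (2001); M. N. Kolountzakis and Sz. Gy. Révész, Proc. Amer. Math. Soc. **131**, 3423 (2003), Sec. 3.

[20] Y. Song, E. A. Mason, and R. M. Stratt, J. Phys. Chem. **93**, 6916 (1989).

[21] M. G. Krein, Usp. Mat. Nauk **13**(5), 3 (1958).
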